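\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\e{\varepsilon}
\def\vp{\varphi}
\def\diam{\operatorname{diam}}
\def\osc{\operatorname{osc}}

\begin{document}

\title[A sharp remainder for the first eigenvalue]{A sharp remainder term for the first eigenvalue on Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the first Neumann eigenvalue of a compact Finsler manifold with weighted Ricci curvature bounded below exceeds its sharp one-dimensional lower bound by a multiple of the squared width, unless the diameter is maximal. The exponent is optimal for every curvature bound and every dimension. In the Riemannian case this extends to manifolds the inequality conjectured by Hang and Wang for convex domains, and gives the optimal rate in the almost rigidity of the Zhong-Yang estimate.
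\end{abstract}

\maketitle

\section{Introduction}

Lower bounds for the first nonzero eigenvalue $\lambda_1$ in terms of Ricci curvature begin with Lichnerowicz \cite{Lic}, whose equality case was found by Obata \cite{O}. Payne-Weinberger \cite{PW} proved $\lambda_1\geq\pi^2/d^2$ for convex domains of diameter $d$, and Zhong-Yang \cite{ZY}, refining Li-Yau \cite{LY}, proved the same bound on manifolds with $Ric\geq0$. Kr\"oger \cite{Kr}, Chen-Wang \cite{CW} and Bakry-Qian \cite{BQ} treated all curvature bounds by comparison with a one-dimensional problem. Wang-Xia \cite{WX} carried this over to compact Finsler measure spaces, closed or with convex boundary: if $Ric_N\geq K$, then
\begin{equation}\label{WX}
\lambda_1\geq\lambda_1(K,N,d).
\end{equation}
Here $\lambda_1(K,N,d)$ is the first nonzero Neumann eigenvalue of $v''-Tv'$ on $(-\frac d2,\frac d2)$, where
$$T'=K+\frac{T^2}{N-1},\qquad T(0)=0,$$
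and $1/\infty=0$. Cavalletti-Mondino \cite{CM} later proved \eqref{WX} on essentially non-branching metric measure spaces.

Sakai \cite{Sa} asked what can be said when equality holds, or nearly holds, in the Zhong-Yang estimate. Hang-Wang \cite{HW} showed that equality forces dimension one. For $K=0$ this was extended to Finsler manifolds by Q.~Xia \cite{X} and to $RCD$ spaces by Ketterer-Kitabeppu-Lakzian \cite{KKL}. The latter also showed, by compactness and hence without a rate, that almost extremal manifolds are close to a segment or a circle. For convex domains, Hang and Wang conjectured a remainder term quadratic in the width. This was proved by Wang-Xu \cite{WXu} in the plane and by Amato-Bucur-Fragal\`a \cite{ABF} in $\R^n$; see also \cite{ABF2}. These proofs use the Euclidean structure, and we know of no corresponding estimate on manifolds. The quantitative Obata theorem of Cavalletti-Mondino-Semola \cite{CMS} concerns the Lichnerowicz bound instead.

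The aim of this paper is to obtain such a remainder in the setting of \eqref{WX}. We define the \textit{width} of $M$ by
$$w=\inf_{p}\ \sup\{d(x,y):p(x)=p(y)\},$$
where $p$ runs over all continuous maps $M\to S^1$. Maps onto an interval are included. This is a variant of the Urysohn $1$-width, and it is at least as large. We also need the \textit{uniformity constant}
$$\Lambda=\sup\Big\{\frac{g_V(Y,Y)}{g_W(Y,Y)}:x\in M,\ V,W,Y\in T_xM\setminus\{0\}\Big\},$$
which equals $1$ on Riemannian manifolds. Our main result is the following.

\begin{theorem}\label{main}
Let $(M^n,F,m)$, $n\geq2$, be a compact connected Finsler measure space whose boundary is empty or convex. Suppose that $Ric_N\geq K$ with $K\in\R$ and $N\in[n,\infty]$. If $N<\infty$, suppose that $Kd^2<(N-1)\pi^2$. Then
\begin{equation}\label{mainineq}
\lambda_1\geq\lambda_1(K,N,d)+c\,\frac{w^2}{d^4}.
\end{equation}
For $N<\infty$ the constant $c>0$ depends only on $N$, $Kd^2$ and $\Lambda$. For $N=\infty$ it depends only on $n$, $Kd^2$, $\Lambda$ and $d\|S\|_\infty$, where $S$ is the $S$-curvature.
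\end{theorem}

By the Bonnet-Myers theorem, the condition on $Kd^2$ excludes only the maximal diameter, where the round sphere shows that \eqref{mainineq} fails. The metric need not be reversible, and no bound on the Cartan tensor or on the tangent curvature is assumed.

\begin{theorem}\label{cor}
Under the assumptions of Theorem \ref{main}, the inequality \eqref{WX} is strict. If $F$ is reversible, then $M$ contains an isometrically embedded segment or circle $\Gamma$ such that
$$\sup_{x\in M}d(x,\Gamma)\leq C\,d^2\big(\lambda_1-\lambda_1(K,N,d)\big)^{1/2},$$
where $C$ depends on the same quantities as $c$.
\end{theorem}

In particular, a Riemannian $n$-manifold with $Ric\geq0$ and diameter $1$ is within Gromov-Hausdorff distance $C(n)\sqrt{\lambda_1-\pi^2}$ of a segment or a circle. For a smooth convex domain in $\R^n$, $w$ is at least twice the second John semi-axis, so \eqref{mainineq} contains the Neumann inequality of \cite{ABF}. We show in Section 4 that the exponent $2$ is optimal for all $n,K,N,d$, and that $c$ cannot be independent of $N$, of $\Lambda$, of $Kd^2$, or (for $N=\infty$) of $S$. We do not determine the best value of $c$, nor its rate of decay near the maximal diameter.

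Our proof starts from the needle decomposition of Klartag \cite{Kl}, in the Finsler form due to Ohta \cite{Oh2}. As in \cite{CMS}, we average a one-dimensional deficit over the needles. The main difficulty is that long needles do not by themselves make $M$ thin, and that the usual Hessian estimates control Finsler distances only through non-Riemannian curvatures. We use a second transport instead. If a small ball had too little volume, the geodesics carrying it to the far end of $M$ would have to spread quickly, and a Caccioppoli inequality forbids this. The argument is related to Cabr\'e's ABP estimate \cite{Ca} and to the HWI inequality of Otto-Villani \cite{OV}, and it uses Moser's logarithmic test function. It shows that every ball of radius $R\geq C\sqrt\e$ has volume comparable to $R$, where $\e$ is the deficit (Theorem \ref{volume}).

Section 2 collects the tools from Finsler geometry. Section 3 contains the volume estimate and the proof of Theorem \ref{main}. Section 4 contains the proof of Theorem \ref{cor} and the examples.

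\section{Preliminaries on Finsler geometry}

We follow the notation of \cite{WX} and refer to \cite{Sh} for background. In Sections 2 and 3 we rescale so that $d=1$ and $m(M)=1$. The letters $C,c$ denote positive constants which depend only on the quantities listed in Theorem \ref{main}.

\subsection{Norms and distances}
Let $g_V$ be the fundamental tensor, $F^*$ the dual norm, $l$ the Legendre transform, and $\nabla f=l^{-1}(Df)$. Put $|V|=\max\{F(V),F(-V)\}$, and define $|\xi|$ for covectors in the same way. Then $|V|\leq\sqrt\Lambda F(V)$. The Hessian of $\frac12F^{*2}$ at $l(V)$ is $g_V^{-1}$, so
\begin{equation}\label{unif}
\begin{gathered}
F^*(\xi')^2-F^*(\xi)^2-2(\xi'-\xi)(l^{-1}\xi)\geq c|\xi'-\xi|^2,\\
|l^{-1}\xi'-l^{-1}\xi|\leq C|\xi'-\xi|.
\end{gathered}
\end{equation}
A function is \textit{$1$-Lipschitz} if $f(y)-f(x)\leq d(x,y)$ for all $x,y$. The balls $B(x,r)$ are the closed balls of the metric
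$$\varrho(x,y)=\max\{d(x,y),d(y,x)\}\leq\sqrt\Lambda\,d(x,y).$$
The closed forward and backward balls of $d$ are denoted by $B^\pm(x,r)$. \textit{Reversing} $F$ means replacing it by $F(-\,\cdot)$. This changes neither the hypotheses nor the conclusion of Theorem \ref{main}.

If $\partial M$ is convex, any two interior points are joined by a minimal geodesic in the interior, and a geodesic in $M$ which meets the interior cannot be tangent to $\partial M$ \cite{BCGS}. Taking limits, an interior point is joined to any point, in either direction, by a minimal geodesic whose open part lies in the interior.

\subsection{Weighted Ricci curvature and the first eigenfunction}
Along a unit speed geodesic $\gamma$ write $m=e^{-\Psi}\mathrm{vol}_{g_{\dot\gamma}}$. Then $S(\dot\gamma)=\Psi'$ and
$$Ric_N(\dot\gamma)=Ric(\dot\gamma)+\Psi''-\frac{\Psi'^2}{N-n},$$
with the usual limits for $N=n,\infty$ \cite{Oh1}. If $Ric_\infty\geq K$, then $Ric_{n+1}\geq K-\|S\|_\infty^2$. So in all cases we also have a curvature bound with a controlled \textit{finite} dimension.

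The eigenvalue $\lambda_1$ is the minimum of $\int F^*(Du)^2dm/\int u^2dm$ over functions with mean zero. A minimizer $u$ is a first eigenfunction and is of class $C^1$. Besides \eqref{WX}, we use the following gradient comparison.

\begin{theorem}[\cite{WX}, Theorem 3.1]\label{grad}
Let $v''-Tv'=-\lambda_1v$ on $[a,b]$, with $v'(a)=v'(b)=0$ and $v'>0$ on $(a,b)$. If the range of $v$ contains that of $u$, then $F(\nabla u)\leq v'(v^{-1}(u))$.
\end{theorem}

\subsection{Needle decomposition}
Let $f$ be $1$-Lipschitz. A \textit{ray} of $f$ is a maximal unit speed geodesic $\gamma:(a,b)\to\operatorname{int}M$ with $f(\gamma(t))=t$. Rays are minimizing, so $b-a\leq1$.

\begin{proposition}\label{needle}
The rays are disjoint, $\nabla f=\dot\gamma$ on each ray, and their endpoints form a null set. On the union of the rays,
$$m=\int\gamma_*(h_\gamma\,dt)\,dq(\gamma),$$
where $q$ is a measure on the set of rays and $h=h_\gamma>0$ is a smooth probability density on $(a,b)$. Whenever $Ric_N\geq K$, the function $H=-h'/h$ satisfies
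\begin{equation}\label{ricc}
H'\geq K+\frac{H^2}{N-1}.
\end{equation}
\end{proposition}

\begin{proof}
Without boundary this is \cite[Theorem 1.1]{Oh2}, apart from the smoothness of $h$. We recall the argument of \cite{FM,Kl}, which is local along the rays and therefore allows a boundary.

At $z=\gamma(s)$ we have, for small $\eta>0$,
$$s+\eta-d(\cdot,\gamma(s+\eta))\leq f\leq s-\eta+d(\gamma(s-\eta),\cdot).$$
Both barriers are smooth near $z$ and equal $f$ at $z$. Hence $\nabla f(z)=\dot\gamma(s)$, and the rays are disjoint. Let $Z\subset\{f=s\}$ be a compact set of interior points whose rays are defined on $(s-2\eta,s+2\eta)$. Countably many such sets meet all rays. For small $\eta$ the barriers have uniform $C^2$ bounds, so $(f,Df)|_Z$ is a $C^{1,1}$ Whitney jet. Thus $Z$ lies in a $C^{1,1}$ hypersurface whose normal along $Z$ is $\nabla f$.

The map $(z,t)\mapsto\gamma_z(t)$ is injective, and it is locally Lipschitz up to those endpoints which are interior points. These endpoints are images of graphs over $Z$, so they form a null set. The area formula gives the decomposition, with $h$ proportional to the Jacobian. For almost every $z\in Z$ the Jacobian is $e^{-\Psi}$ times the determinant of the normal Jacobi fields given by the second fundamental form at $z$. This form lies between those of the distance spheres about earlier and later points of the ray, so the determinant does not vanish on $(a,b)$. The traced Riccati equation then gives \eqref{ricc}, as in \cite{Oh1}.
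\end{proof}

If $Y$ is compact and $f=\max_{y\in Y}(f(y)-d(\cdot,y))$, then almost every point outside $Y$ lies on a ray that continues up to $Y$. The analogous statement holds after reversing $F$.

By Kantorovich duality \cite[Theorem 5.10]{Vi}, two measures of equal mass admit a coupling $\Pi$ and a $1$-Lipschitz \textit{potential} $f$ such that $f(y)-f(x)=d(x,y)$ for $\Pi$-almost every $(x,y)$. If the measures are absolutely continuous and mutually singular, then almost every such pair lies on one ray, with $x$ before $y$, because the endpoints form a null set.

\subsection{Volume comparison}
We apply \eqref{ricc} with the finite dimension. Since $H$ cannot blow up inside $(a,b)$,
\begin{equation}\label{H}
H'\geq-C,\qquad-\frac C{t-a}\leq H(t)\leq\frac C{b-t},\qquad h\leq\frac C{b-a}.
\end{equation}
Taking $f=d(z,\cdot)$ or $f=-d(\cdot,z)$ gives the following standard facts.

\begin{itemize}
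\item \textit{Contraction.} Suppose $d(z,\cdot)\geq D$ on $E$, and move each point of $E$ a length $s\leq D/2$ towards $z$ along its minimal geodesic from $z$. The image has measure at least $(1-s/D)^Cm(E)$. The same holds for geodesics ending at $z$.
\item \textit{Doubling.} $m(B(x,Lr))\leq CL^Cm(B(x,r))$ for $L\geq1$. In particular $m(B(x,r))\geq cr^C$ for $r\leq1$.
\item \textit{Poincar\'e inequality.} Put $\kappa=1+2\sqrt\Lambda$. For $B=B(x,r)$ and a Lipschitz function $g$ with mean $g_B$ on $B$,
\begin{equation}\label{PI}
\fint_B|g-g_B|\,dm\leq Cr\fint_{B(x,\kappa r)}|Dg|\,dm.
\end{equation}
\end{itemize}
For \eqref{PI}, integrate $|Dg|$ along the geodesics between pairs of points of $B$. On each half of a geodesic, use \eqref{H} in polar coordinates about the opposite endpoint.

\section{Proof of Theorem \ref{main}}

Put $\lambda_0=\lambda_1(K,N,1)$. By assumption, $T$ is smooth on $[-\frac12,\frac12]$. Fix any $\e>0$ with $\e\geq\lambda_1-\lambda_0$. We must show that $w\leq C\sqrt\e$. Since $w\leq1$, we may assume that $\e$ is small.

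\subsection{The one-dimensional problem}

\begin{lemma}\label{1D}
Let $H$ be smooth on $[a,b]$, $b-a\leq1$, and satisfy \eqref{ricc}. Let $\lambda_0+\delta$ be the first nonzero Neumann eigenvalue of $v''-Hv'$. Then $0\leq1-(b-a)\leq C\delta$, and
$$\osc_{[a+\tau,b-\tau]}H\leq C+C\delta/\tau^2\qquad\text{for }\tau>C\delta.$$
\end{lemma}

\begin{proof}
For fixed $t_0$, the function $G(r)=\frac12(H(t_0+r)-H(t_0-r))$ satisfies \eqref{ricc} and $G(0)=0$. Hence $G\geq T$, that is,
\begin{equation}\label{two}
H(t)-H(s)\geq2T\big(\tfrac{t-s}2\big)\qquad\text{for }s\leq t.
\end{equation}
This is the two-point inequality familiar from \cite{AC}.

Let $v$ be the increasing eigenfunction. The angle $\theta=\arctan(v/v')$ runs from $-\frac\pi2$ to $\frac\pi2$, has a single zero, and satisfies
$$\theta'=\cos^2\theta+(\lambda_0+\delta)\sin^2\theta-H\sin\theta\cos\theta.$$
Let $\theta_0$ be the corresponding angle of the model problem. Then $\theta_0'>0$ on $[0,\frac12]$. This is clear for $K\leq0$. For $K>0$, at a zero of $\theta_0'$ we would have $\theta_0''=-T'\sin\theta_0\cos\theta_0<0$, which is incompatible with $\theta_0'(\frac12)=\lambda_0$. So $\theta_0$ has an inverse $\sigma_0:[0,\frac\pi2]\to[0,\frac12]$, and $P=1/\sigma_0'$ lies in $[c,C]$.

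For $\vartheta\in[0,\frac\pi2]$ let $t(\vartheta)$ be the first time at which $\theta=\vartheta$, and $s(\vartheta)$ the last time at which $\theta=-\vartheta$. Put
$$\sigma=\tfrac12(t-s),\qquad\Delta=\tfrac12(H(t)-H(s))-T(\sigma).$$
Then $\sigma$ is increasing, and $\Delta\geq0$ by \eqref{two}. For almost every $\vartheta$ both $\theta'(s)$ and $\theta'(t)$ are positive, and
$$\sigma'=\frac1{2\theta'(s)}+\frac1{2\theta'(t)}\geq\frac1Q\geq\frac1P+\frac{P-Q}{P^2},\qquad Q:=\frac{\theta'(s)+\theta'(t)}2.$$
Moreover,
$$P-Q=\big(T(\sigma)-T(\sigma_0)+\Delta\big)\sin\vartheta\cos\vartheta-\delta\sin^2\vartheta.$$
The term $T(\sigma)-T(\sigma_0)$ is a bounded multiple of $\sigma-\sigma_0$, and the singular part of $d\sigma$ is nonnegative. Using an integrating factor, we find functions $\Gamma_1,\Gamma_2$ with values in $[c,C]$ such that
$$\Gamma_1(\vartheta)(\sigma-\sigma_0)(\vartheta)\geq\int_0^\vartheta\Gamma_2(r)\big(\Delta(r)\sin r\cos r-\delta\sin^2r\big)\,dr.$$
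At $\vartheta=\frac\pi2$ we have $\sigma-\sigma_0=\frac12(b-a-1)\leq0$. It follows that $\delta\geq0$, that $\sigma\geq\sigma_0-C\delta$, and that
$$1-(b-a)+\int_0^{\pi/2}\Delta\sin\vartheta\cos\vartheta\,d\vartheta\leq C\delta.$$
If $\tau>C\delta$ and $\vartheta\geq\frac\pi2-c\tau$, then $b-a-2\sigma(\vartheta)\leq\tau$. So $[s(\vartheta),t(\vartheta)]$ contains $[a+\tau,b-\tau]$. Since $H'\geq K$, the oscillation of $H$ there is at most $2\Delta(\vartheta)+C$. Averaging over these $\vartheta$ with the weight $\sin\vartheta\cos\vartheta$ completes the proof.
\end{proof}

\subsection{The rays of the eigenfunction}
Let $u$ be a first eigenfunction. Reversing $F$ if necessary, we may assume that $\min u=-1$ and $\max u\leq1$. Apply Theorem \ref{grad} on the symmetric interval whose model eigenvalue is $\lambda_1$, with $\max v=1$. This gives $|Du|\leq C$.

Let $\vp$ be a potential for the transport of $u_-m$ to $u_+m$, with $\min\vp=0$. Then $0\leq\vp\leq1$. The symbols $h,H,q$ now refer to the rays of $\vp$. Since the mass moves forward along rays, $u=0$ almost everywhere off the rays. For the same reason, on almost every ray
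$$W(t):=\int_t^buh\,ds=-\int_a^tuh\,ds\geq0.$$
Put $\alpha=W/h$ on the rays and $\alpha=0$ elsewhere. By \eqref{H}, $\alpha\leq C\min\{t-a,b-t\}$.

For each ray define
$$\mu_\gamma=\inf_{\zeta\in C_c^\infty(a,b)}\frac{\int\zeta'^2h^{-1}dt}{\int\zeta^2h^{-1}dt},\qquad\delta_\gamma=\min\{\mu_\gamma-\lambda_0,1\}.$$
The substitution $\zeta=hv'$ shows that $\mu_\gamma$ is the limit of the first Neumann eigenvalues of $v''-Hv'$ on compact intervals exhausting $(a,b)$. So Lemma \ref{1D} gives $0\leq1-(b-a)\leq C\delta_\gamma$. Together with \eqref{H}, it also gives a constant $C_1$ with the following property. If $C_1\delta_\gamma\leq\tau\leq\frac14$, then
\begin{equation}\label{good}
\begin{gathered}
a\leq\tau/2,\qquad b\geq1-\tau/2,\\
|H|\leq C+C\delta_\gamma/\tau^2\quad\text{and}\quad c\leq h\leq C\quad\text{on }[\tau,1-\tau].
\end{gathered}
\end{equation}
For the lower bound on $h$, note that $h(\frac12)\geq c$ by \eqref{H} and that $\int_\tau^{1-\tau}|H|\,dt\leq C+C\delta_\gamma/\tau\leq C$.

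We regard $\delta$ as a function on $M$, equal to $1$ off the rays.

\begin{proposition}\label{delta}
$\int_M\delta\,dm\leq C\e$.
\end{proposition}

\begin{proof}
\noindent{\bf Step 1.} \textit{The estimate with weight $u^2$.}
Cutting off $W$ near the endpoints, and integrating by parts, we get on each ray
$$\int u^2h\geq\mu_\gamma\int\alpha^2h,\qquad\int u^2h=\int\alpha\,Du(\nabla\vp)\,h.$$
The second identity gives
\begin{align*}
(\lambda_1-\lambda_0)\int_Mu^2dm={}&\int_M\big(F^*(Du)^2-2\lambda_0\alpha Du(\nabla\vp)+\lambda_0^2\alpha^2\big)dm\\
&+\lambda_0\int_M(u^2-\lambda_0\alpha^2)\,dm.
\end{align*}
Put $E=|Du-\lambda_0\alpha D\vp|$. Since $\alpha\geq0$, we may use \eqref{unif} with $\xi=\lambda_0\alpha D\vp$, and we obtain
\begin{equation}\label{def}
\int_M(E^2+\delta u^2)\,dm\leq C\e.
\end{equation}

\medskip\noindent{\bf Step 2.} \textit{A lower bound for $|u|$ near one end.}
Consider a ray of length at least $\frac12$, and let $t\leq c_0\leq\frac18$. Then $H\leq C$ on $(a,t)$, so $\int_a^sh\leq Cc_0h(s)$ for $s\leq t$. Put $J=\int_a^t|u|h$. Then $\alpha h\leq J$ on $(a,t]$. Using $|u(s)|\leq|u(t)|+\int_s^t|u'|$ and $|u'|\leq C(\alpha+E)$, we find
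$$J\leq Cc_0\Big(h(t)|u(t)|+\int_a^t|u'|h\Big)\leq Ch(t)|u(t)|+Cc_0^2J+C\int_a^bEh.$$
Fix $c_0$ so small that the middle term can be absorbed. Then $\alpha h\leq C|u|h+C\int_a^bEh$ at the point $t$. On the shorter rays $\delta\geq c$, so the integral of $\alpha^2$ over their union is at most $C\e$. Since $|Du|\leq C\alpha+E$, we conclude from \eqref{def} that
\begin{equation}\label{logu}
\int_{\{\vp\leq c_0\}}\big(|Du|-C|u|\big)_+dm\leq C\sqrt\e.
\end{equation}

On a ball of radius $c$ we have $u\leq-\frac12$. By \eqref{def}, some ray through this ball has $\delta_\gamma\leq C\e$ and $\int Eh\leq C\sqrt\e$. Along it $u'\geq-CE$, and $h\geq c$ outside two end pieces of length $C\e$. So its initial point $x_0$ satisfies $u(x_0)\leq-\frac14$ and $\vp(x_0)\leq C\e$.

Put $\tau_0=c_0/(6\kappa)$, and let $U$ be the connected component of $\{\vp<2\tau_0\}$ containing $x_0$. We claim that $|u|\geq c$ on $U$. Let $g=\log(|u|+\eta)$, where $\eta$ is a small positive power of $\e$. By \eqref{logu} and doubling, for $x\in U$ and $\eta\leq r\leq2\tau_0$,
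$$\fint_{B(x,\kappa r)}|Dg|\,dm\leq C+C\sqrt\e\,\eta^{-1}r^{-C}\leq C,$$
if the power is small enough. Also $|Dg|\leq C/\eta$ everywhere. Summing \eqref{PI} over dyadic radii gives $|g(x)-g_{B(x,r)}|\leq C$ for these $r$. Hence $|g(x)-g(x')|\leq C$ for $x,x'\in U$ with $\varrho(x,x')\leq\tau_0$. By connectedness and doubling, any point of $U$ is joined to $x_0$ by at most $C$ such steps. So $g\geq-C$ on $U$, which proves the claim. Now \eqref{def} gives
\begin{equation}\label{U}
\int_U\delta\,dm\leq C\e.
\end{equation}

\medskip\noindent{\bf Step 3.} \textit{From $U$ to $M$.}
Let $\mathcal G$ be the nonempty family of rays which meet $U$ and have $C_1\delta_\gamma\leq\tau_0$. At points of $U$ outside these rays, $\delta\geq c$. Let $A\subset U\cap\{\vp\leq\tau_0/2\}$ be the closure of the set of their initial points, and put
$$\tilde\vp=\min_{z\in A}\big(\vp(z)+d(z,\cdot)\big).$$
Then $\tilde\vp\geq\vp$, with equality on the rays of $\mathcal G$.

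Almost every point outside $A$ lies on a ray $\tilde\gamma$ of $\tilde\vp$ whose closure meets $A$ at a parameter $\leq\tau_0/2$. The part of $\tilde\gamma$ with parameter less than $2\tau_0$ therefore lies in $U$. By \eqref{H}, it carries a fraction at least $c$ of the mass of $\tilde\gamma$. There are two possibilities.
\begin{itemize}
\item If $\tilde\gamma$ meets no ray of $\mathcal G$, then $\delta\geq c$ on $\tilde\gamma\cap U$.
\item Otherwise $\tilde\gamma$ contains exactly one ray $\gamma\in\mathcal G$, and $\delta\geq c\delta_\gamma$ on $\tilde\gamma\cap U$. The set $\tilde\gamma\setminus\gamma$ has length at most $C\delta_\gamma$, so by \eqref{H} the mean of $\delta$ on $\tilde\gamma$ is at most $C\delta_\gamma$.
\end{itemize}
In both cases the integral of $\delta$ over $\tilde\gamma$ is at most $C$ times its integral over $\tilde\gamma\cap U$. Integrating over the rays of $\tilde\vp$ and using \eqref{U} proves the proposition.
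\end{proof}

The eigenfunction is not needed any more. The properties of $\vp$ used below are preserved if we reverse $F$ and replace $\vp$ by $1-\vp$.

Let $S_\tau$ be the union of the rays with $C_1\delta_\gamma\leq\tau$. By Proposition \ref{delta}, $m(M\setminus S_\tau)\leq C\e/\tau$. Let $\Sigma$ be a \textit{slab} of thickness $\rho$, that is, the preimage under $\vp$ of an interval of length $\rho$. Since $h\leq C$ on $S_{1/4}$, for $\e\leq\tau\leq\min\{\rho,\frac14\}$ we have
\begin{equation}\label{slab}
m(\Sigma)\leq C\rho,\qquad m(\Sigma\setminus S_\tau)\leq C\frac{\e\rho}\tau,\qquad\int_{\Sigma\cap S_\tau}\delta\,dm\leq C\e\rho.
\end{equation}

\subsection{Comparison with a second transport}
In the next two lemmas we assume that
$$\sqrt\e\leq R\leq\tfrac1{100},\qquad3R\leq t\leq\tfrac23,\qquad\Omega\subset\{|\vp-t|\leq R\}.$$
We write $\Omega'$ for the $R$-neighborhood of the Borel set $\Omega$ with respect to $\varrho$. The set $Y$ is compact, and $d(x,y)\geq\frac1{10}$ for $x\in\Omega'$, $y\in Y$. For a $1$-Lipschitz function $f$ we denote the densities on its rays by $k$, and we put $\ell=k'/k$ and $e=\vp-f$. Note that $e$ is nonincreasing along the rays of $f$.

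\begin{lemma}\label{cacc}
Suppose that $f=\max_{y\in Y}(f(y)-d(\cdot,y))$ and $e\geq0$. Then
$$\int_\Omega\Big(\frac{R^2\ell_+}{e+R^2}+R^2\,|D\log(e+R^2)|^2\Big)dm\leq C\Big(m(\Omega')+\frac\e R\Big).$$
\end{lemma}

\begin{proof}
Put $\chi=(1-\varrho(\Omega,\cdot)/R)_+$ and $\zeta=\chi^2R^2/(e+R^2)$, so that $0\leq\zeta\leq1$. Almost every point of $\Omega'$ lies on a ray of $f$ which continues for a length at least $\frac1{10}$. Hence $\ell\geq-C$ on $\Omega'$, and $\zeta$ vanishes near the final end of such a ray. We integrate by parts along these rays. The boundary term at the initial end is nonnegative, so
$$-\int_MD\zeta(\nabla f)\,dm\geq\int_M\zeta\ell_+\,dm-Cm(\Omega').$$
Let $X=\nabla\vp$ on $S_R$ and $X=0$ elsewhere. Since $R\leq\vp\leq1-R$ on $\Omega'$, \eqref{good} and \eqref{slab} give
$$\int_MD\zeta(X)\,dm=\int_{S_R}\zeta H\,dm\leq Cm(\Omega')+C\e/R.$$
Therefore
\begin{equation}\label{c1}
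\int_M\zeta\ell_+\,dm\leq-\int_MD\zeta(\nabla f-X)\,dm+Cm(\Omega')+C\e/R.
\end{equation}

Almost everywhere in $\Omega'$ we have $F^*(Df)=1\geq F^*(D\vp)$. So \eqref{unif} gives $De(\nabla f)=D\vp(\nabla f)-1\leq-c|De|^2$. Also $De(X)\geq0$. Hence
$$-D\zeta(\nabla f-X)\leq-c\,\chi^2\frac{R^2|De|^2}{(e+R^2)^2}+C\chi\,\frac{R\,|\nabla f-X|}{e+R^2}.$$
On $S_R$ we have $|\nabla f-X|\leq C|De|$. There the last term is bounded by half of the negative term, in absolute value, plus $C$. On $\Omega'\setminus S_R$, which has measure at most $C\e$, the last term is at most $C/R$. Inserting these bounds in \eqref{c1} proves the lemma.
\end{proof}

\begin{lemma}\label{exp}
Let $f$ be $1$-Lipschitz with $e\geq0$ on $Y$, and let $\beta>0$. Suppose that $m(\Omega)\geq\beta(m(\Omega')+\e/R)$. Let $\Pi$ be a measure on $\Omega\times Y$ of mass at least $\beta$, whose marginals are at most $m/m(\Omega)$ and $m/m(Y)$. Suppose that $\Pi$-almost every pair satisfies
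$$f(y)-f(x)=d(x,y),\qquad e(x)\leq3R^2.$$
Then
$$\frac{m(\Omega')}R\geq c_\beta\,\frac{m(Y)}s,\qquad s=\min\{\diam Y,\ \osc_Y\vp+3R^2\},$$
where $c_\beta>0$ depends in addition on $\beta$.
\end{lemma}

\begin{proof}
Replace $f$ by $\max_{y\in Y}(f(y)-d(\cdot,y))$. This does not change $f(x)$ or $f(y)$ for $\Pi$-almost every pair, and it makes $e\geq0$ everywhere. By Lemma \ref{cacc}, $\int\ell_+(x)\,d\Pi\leq C/\beta$. So the pairs with $\ell(x)\leq L:=2C/\beta^2$ have mass at least $\beta/2$.

Call $x\in\Omega$ \textit{slow} if $e(x)\leq3R^2$ and $\ell(x)\leq L$. Let $Y'$ be the set of points of $Y$ which come after a slow point on their ray. We have just shown that $m(Y')\geq\frac\beta2m(Y)$.

Let $\gamma(t_1)$ be a slow point on a ray of $f$. After $t_1$ we have $0\leq e\leq3R^2$. Since the ray is minimizing and is parametrized by $f=\vp-e$, it spends time at most $s$ in $Y$ after $t_1$. By \eqref{H}, $\ell\leq L+C$ after $t_1$, so $k\leq Ce^Lk(t_1)$ there. On the other hand, on $[t_1,t_1+cR]$ the ray stays in $\Omega'$ and $k\geq ck(t_1)$. It follows that
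$$\int_{\gamma^{-1}(Y')}k\,dt\leq Ce^L\,\frac sR\int_{\gamma^{-1}(\Omega')}k\,dt.$$
Integrating over the rays gives $m(Y')\leq Ce^L(s/R)\,m(\Omega')$.
\end{proof}

The following volume estimate is the heart of the proof.

\begin{theorem}\label{volume}
$m(B(x,R))\geq cR$ for all $x\in M$ and $C\sqrt\e\leq R\leq1$.
\end{theorem}

\begin{proof}
We shall find constants $c_1,c_*>0$ with the following property. For every $\eta>0$ there is $C_\eta$ such that, for $C_\eta\sqrt\e\leq R\leq c_1$,
\begin{equation}\label{imp}
m(B(x,R))\geq\eta R\quad\Longrightarrow\quad m(B(x,R))\geq c_*R.
\end{equation}
This suffices. Indeed, decrease $c_*$ so that the conclusion holds for $c_1\leq R\leq2c_1$. By doubling, the conclusion at radius $2R$ implies the hypothesis at radius $R$ with $\eta=c_*/C$. So we can descend through dyadic radii.

Below, $c$ and $C$ do not depend on $\eta$. We write $B=B(x,R)$ and assume $m(B)\geq\eta R$. For large $C_\eta$ this implies $m(B)\geq\e/R$.

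\medskip\noindent{\bf Case 1.} $\vp(x)\leq R$.

Put $Y=\{\vp\geq1-R^2\}$. By \eqref{good} and Proposition \ref{delta}, $m(Y)\geq cR^2$. By \eqref{slab},
$$m(B\setminus S_{R^2})\leq C\e/R\leq\tfrac12m(B)$$
for large $C_\eta$. So the rays in $S_{R^2}$ which meet $B$ have $q$-measure at least $c\,m(B)/R$. Their points with $R^2\leq\vp\leq2R^2$ form a set $A\subset B(x,CR)$ with $m(A)\geq cR\,m(B)$.

Fix $y\in Y$ and put $e_y(z)=d(z,y)-\vp(y)+\vp(z)\geq0$. \textit{Since the diameter is $1$}, we have $e_y\leq3R^2$ on $A$. For $\frac72R\leq t\leq\frac92R$, let $A_t$ be obtained by moving $A$ a length $t$ along minimal geodesics to $y$. By contraction, $m(A_t)\geq c\,m(A)$. Along these geodesics $e_y$ does not increase, and $\vp-e_y$ grows at unit rate. Hence $e_y\leq3R^2$ and $|\vp-t|\leq2R^2$ on $A_t$. Values of $t$ spaced by $5R^2$ therefore give at least $c/R$ disjoint subsets of
$$\Omega=B(x,CR)\cap\{|\vp-4R|\leq R\}.$$
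Consequently
\begin{equation}\label{frac}
m(\Omega\cap\{e_y\leq3R^2\})\geq c\,m(B)\qquad\text{for every }y\in Y.
\end{equation}
By doubling, $m(\Omega')\leq Cm(B)$.

Take a coupling and a potential $f$ for the transport between the normalized measures on $\Omega$ and $Y$. Add a constant to $f$ so that $\min_Ye=e(y_0)=0$. Since $f\geq f(y_0)-d(\cdot,y_0)$, we have $e\leq e_{y_0}$. By \eqref{frac}, the restriction of the coupling to pairs whose first point has $e\leq3R^2$ has mass at least $c$. Lemma \ref{exp} applies with $\beta=c$ and $s\leq4R^2$, and it gives $m(\Omega')\geq cR$. This proves \eqref{imp}.

The condition $\vp(x)\leq R$ persists when $R$ is doubled. So the theorem is now proved for such balls and, by reversing $F$, for those with $\vp(x)\geq1-R$. Fix $r=C\sqrt\e$ such that it holds for these two kinds of balls whenever the radius is at least $r$.

\medskip\noindent{\bf Case 2.} The general case.

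By Case 1, doubling and reversal, we may assume that $3R\leq\vp(x)\leq\frac12$. Put $t_*=1-3\kappa r$. By Case 1 and doubling, balls of radius $r/4$ centered on $\{\vp=t_*\}$ have measure at least $cr$. By \eqref{slab}, this level set is covered by at most $C$ balls $B(z,r/2)$ centered on it. Also
$$m(B\setminus S_r)\leq C\e R/r\leq\tfrac12m(B)$$
for large $C_\eta$. So there are $z$ with $\vp(z)=t_*$ and $\Omega\subset B\cap S_r$ with $m(\Omega)\geq c\,m(B)$, such that every ray of $\vp$ through $\Omega$ satisfies $\gamma(t_*)\in B(z,r/2)$. Put $Y=B(z,r)$, so that $cr\leq m(Y)\leq Cr$.

Take a coupling and a potential $f$ for the transport between the normalized measures on $\Omega$ and $Y$. Add a constant to $f$ so that $R^2$ is a median of $e$ on $\Omega$. We claim that $e\geq0$ on nine tenths of $Y$.

Choose a compact set $Z\subset\Omega\cap\{e\geq R^2\}$ with $m(Z)\geq\frac13m(\Omega)$, and put
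$$e_Z(y)=\min_{x'\in Z}\big(\vp(x')+d(x',y)\big)-\vp(y)\geq0.$$
Since $f$ is $1$-Lipschitz, $e\geq R^2-e_Z$. The function $e_Z$ vanishes on the forward parts of the rays of $\vp$ through $Z$. These rays have $q$-measure at least $c\,m(Z)/R\geq c\eta$, and each of them spends time at least $cr$ in $Y$. So
$$g=\log\big(1+e_Z/(\kappa r)^2\big)\geq0$$
vanishes on a subset of $Y$ of measure at least $c\eta\,m(Y)$.

Apply Lemma \ref{cacc} to the reversed structure, with $B(z,\kappa r)$, $Z$, $\kappa r$ and $1-\vp-e_Z$ in place of $\Omega$, $Y$, $R$ and $f$. It gives
$$\fint_{B(z,\kappa r)}|Dg|^2dm\leq C/r^2.$$
By \eqref{PI}, $\fint_Y|g-g_Y|\,dm\leq C$, and therefore $g_Y\leq C/\eta$. Hence $e_Z\leq(\kappa r)^2\exp(C/\eta)$ on nine tenths of $Y$. This is at most $R^2$ for large $C_\eta$, which proves the claim.

Put $Y_*=Y\cap\{e\geq0\}$. The pairs whose first point has $e\leq R^2$ and whose second point lies in $Y_*$ carry mass at least $\frac12-\frac1{10}$. Moreover $m(\Omega')\leq Cm(B)\leq Cm(\Omega)$. So Lemma \ref{exp} applies to $\Omega$ and $Y_*$, with $\beta=c$ and $s\leq2r$. It gives $m(\Omega')\geq cR$, and \eqref{imp} follows.
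\end{proof}

\subsection{The width}
It remains to exclude branching. The next lemma is a local form of the fact that nonnegative Ricci curvature allows at most two ends.

\begin{lemma}\label{ends}
There is a constant $L_0$ with the following property. Let $o\in M$, $\rho>0$, and let $M=V_1\sqcup V_2\sqcup V_3$ be a Borel partition. Suppose that every path in $B(o,L_0^2\rho)\setminus B(o,\rho)$ stays in one of the $V_i$. Then some $V_i$ contains no point $z$ with $\varrho(o,z)=L_0\rho$.
\end{lemma}

\begin{proof}
Suppose there are such points $z_i\in V_i$ for $i=1,2,3$. Let $\rho\leq s\leq cL_0\rho$ and $x\in B^+(o,s)\setminus V_i$. For large $L_0$, a minimal geodesic from $z_i$ to $x$ stays in $B(o,L_0^2\rho)$, so it meets $B(o,\rho)$. Move $x$ back along it by the length $s+2\rho$. The new point precedes the first visit to $B(o,\rho)$, so it lies in $V_i\cap B^-(o,s+3\rho)$. If $c$ is small, contraction gives
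$$m(B^+(o,s)\setminus V_i)\leq\tfrac43\,m\big(V_i\cap B^-(o,s+3\rho)\big).$$
Summing over $i$, we get $m(B^+(o,s))\leq\frac23m(B^-(o,s+3\rho))$. The same holds with the signs exchanged. Hence
$$m(B^+(o,s+6\rho))\geq\tfrac94\,m(B^+(o,s))$$
for $\rho\leq s\leq cL_0\rho$. For large $L_0$ this exponential growth contradicts doubling.
\end{proof}

We can now finish the proof of the main theorem.

\medskip\noindent\textit{Proof of Theorem \ref{main}.}
Take $r=C\sqrt\e$ so that Theorem \ref{volume} holds for radii at least $r/2$. Together with \eqref{slab}, it has two consequences. First, for $\rho\geq r$, a slab of thickness $C\rho$ contains a bounded number of points at mutual distances greater than $\rho$. Second, every ball of radius $r$ meets $S_r$.

Let $\nu(\rho)$ be the largest number of points at mutual distances greater than $\rho$ in a single level set $\{\vp=t\}$, $r\leq t\leq1-r$. It is nonincreasing and bounded for $\rho\geq r$. Put $L=5+8\sqrt\Lambda L_0^2$. By the pigeonhole principle there is $\rho\in[\kappa r,Cr]$ with $\nu(\rho)=\nu(L\rho)=:\nu$.

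Choose $\nu$ points at mutual distances greater than $L\rho$ on a level $t_0$. Choose rays $\gamma_1,\dots,\gamma_\nu$ in $S_r$ such that $\gamma_i(t_0)$ is within $\rho$ of the $i$-th point. Let $I=[t_-,t_+]\subset[r,1-r]$ be the largest interval containing $t_0$ on which $\varrho(\gamma_i(t),\gamma_j(t))\geq3\rho$ for all $i\neq j$. The choice of $L$ gives $|I|\geq4L_0^2\rho$. Since $\nu(\rho)=\nu$, the set $\vp^{-1}(I)$ is the disjoint union of the compact \textit{tubes}
$$\Omega_i=\{x:\vp(x)\in I,\ \varrho(x,\gamma_i(\vp(x)))\leq\rho\}.$$
A path can leave $\Omega_i$ only through its two \textit{mouths} $\Omega_i\cap\{\vp=t_\pm\}$.

We claim that $t_-\leq r+4L_0\rho$. Otherwise two of the rays, say $\gamma_1$ and $\gamma_2$, are at distance $3\rho$ at time $t_-$. Apply Lemma \ref{ends} with $o=\gamma_1(t_-)$, radius $4\rho$, $V_1=\Omega_1$ and $V_2=\Omega_2$. The two rays provide points at distance $4L_0\rho$ from $o$ in $V_1$ and $V_2$, and the earlier part of $\gamma_1$ provides one in $V_3$. This is a contradiction. Similarly $t_+\geq1-r-4L_0\rho$.

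Divide each of the sets $\{\vp\leq t_-\}$ and $\{\vp\geq t_+\}$ into \textit{junctions}, the classes of points joined by chains with steps at most $2\rho$. These sets are slabs of thickness $C\rho$, and alternate points of a shortest chain are more than $2\rho$ apart. So every junction has diameter at most $C\rho$. The junctions are compact and finite in number, and each mouth lies in exactly one of them. The tubes have length at least $\frac12$. Hence, for small $\e$, Lemma \ref{ends} with radius $C\rho$ shows that no junction contains three mouths.

Consider the graph whose vertices are the junctions and whose edges are the tubes, each edge being a copy of $I$. Map each junction to its vertex, and each tube to its edge by $\vp$. This map is continuous and onto, and its fibers have diameter at most $C\rho$. The graph is connected and has degrees at most $2$, so it embeds in $S^1$. Thus $w\leq C\rho\leq C\sqrt\e$, and \eqref{mainineq} follows. \qed

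\section{Proof of Theorem \ref{cor} and sharpness}

A continuous map from a closed $2$-disc to $S^1$ lifts to $\R$, so it takes the same value at two antipodal boundary points. Hence $w>0$ when $n\geq2$, and $w\geq2r$ if $M$ contains a geodesic disc of radius $r$ in which antipodal points are at distance $2r$.

\medskip\noindent\textit{Proof of Theorem \ref{cor}.}
Strictness follows from $w>0$. Let $F$ be reversible, and choose $p:M\to S^1$ with fibers of diameter at most $2w$. If $p$ lifts to $\R$, let $\Gamma$ be a shortest path from a minimum point of the lift to a maximum point. Otherwise let $\Gamma$ be a shortest loop on which $p$ has nonzero degree. This loop is isometrically embedded, since a shortcut would split it into two shorter loops, one of nonzero degree. In both cases $\Gamma$ meets every nonempty fiber of $p$. So $d(x,\Gamma)\leq2w$ for all $x$, and \eqref{mainineq} applies. \qed

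\medskip\noindent\textit{The exponent.}
Fix $n,K,N,d$ as in Theorem \ref{main}. For $N<\infty$, take the simply connected $n$-dimensional space form of curvature $K/(N-1)$ and a point $o$. Let $\mathrm{cs}$ solve $\mathrm{cs}''=-\frac K{N-1}\mathrm{cs}$, $\mathrm{cs}(0)=1$, $\mathrm{cs}'(0)=0$, and use the weight $\mathrm{cs}^{N-n}(d(o,\cdot))$. For $N=\infty$, take $\R^n$ with the weight $e^{-K|x|^2/2}$ and $o=0$. Then $Ric_N=K$ on the convex ball $B(o,d/2)$.

Let $t$ be the signed distance from a totally geodesic hypersurface $P\ni o$. In Fermi coordinates the measure is the product of a measure on $P$ and the model measure $\exp(-\int_0^tT)\,dt$. Let $M_r$ consist of the points of $B(o,d/2)$ whose projection to $P$ is within $r$ of $o$. It is convex, has diameter $d$, and has width at least $2r$. It contains all points over that part of $P$ with $|t|\leq d/2-O(r^2)$. Using the model eigenfunction of $t$ as a test function, we get
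$$\lambda_1(M_r)\leq\lambda_1(K,N,d)+O(r^2).$$
Rounding the corners does not affect these estimates. So $w^2$ cannot be replaced by a smaller power in \eqref{mainineq}. Since $M_r$ is also at distance at least $cr$ from any segment or circle, the exponent $\frac12$ in Theorem \ref{cor} is optimal as well.

\medskip\noindent\textit{The dependence of the constant.}
In each of the following families the deficit in \eqref{WX} tends to $0$, while $w/d$ stays bounded below.
\begin{itemize}
\item[(i)] Take the planar disc of diameter $1$ centered at $0$, with the weight $(1-x_2^2)^{N-2}$. Then $Ric_\infty\geq Ric_N\geq0$ and $w=1$. The test function $\sin\pi x_1$ shows that $\lambda_1\to\pi^2$ as $N\to\infty$. So $c$ must depend on $N$, and for $N=\infty$ it cannot depend on $n$, $Kd^2$ and $\Lambda$ alone.
\item[(ii)] Take the torus $\R^2/(2\mathbb Z)^2$ with Lebesgue measure and with smooth strongly convex norms converging to the maximum norm. Then $Ric_2=0$ and $d\to1$, and the same test function shows that $\lambda_1\to\pi^2$. So $c$ must depend on $\Lambda$.
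\item[(iii)] Take the unit sphere $S^n$, with $N=n$ and $K\uparrow n-1$. Then $\lambda_1(K,n,\pi)\to n=\lambda_1$. So $c$ must tend to $0$ as the diameter approaches its maximal value.
\end{itemize}

\end{document}
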